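\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bo}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}
\title[A short construction of Furstenberg maps]{A short construction of Furstenberg maps for\\ infinite dimensional symmetric spaces of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duchesne proved that a non-elementary action on one of the infinite dimensional symmetric spaces $X_p(\K)$ admits a Furstenberg map from any amenable and doubly ergodic space. We give a short proof under the same hypotheses. It averages limits of translates of one regular Busemann function, and it uses no measurable fields of CAT(0) spaces, no buildings and no telescopic dimension.
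\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Since the work of H.~Furstenberg and G.~Margulis, many rigidity theorems for an action on a symmetric space have started from an equivariant measurable map into the boundary of that space. The classical construction of such a map relies on the compactness of the boundary. M.~Gromov \cite[Section 6]{Gro} proposed to look for rigidity in the spaces $\mathbf{O}(p,\infty)/\mathbf{O}(p)\times\mathbf{O}(\infty)$, whose boundaries are not compact, and B.~Duchesne \cite{Duc} showed that boundary maps still exist there. Our purpose is to deduce his theorem directly from textbook facts on symmetric spaces of finite dimension.

\subsection{Geometry}
Let $\K$ be $\R$, $\mathbb{C}$ or $\mathbb{H}$ and let $p\geq1$. The space $X=X_p(\K)$ consists of the $p$-dimensional subspaces of $\K^p\oplus\ell^2(\K)$ on which the form $(x,y)\mapsto\|x\|^2-\|y\|^2$ is positive definite. With its symmetric metric it is a separable complete CAT(0) space. We take $o=\K^p\oplus0$ as base point. A \emph{flat} is a subspace isometric to some $\R^k$, $k\geq0$.

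Let $\CC$ be the set of convex $1$-Lipschitz functions on $X$ that vanish at $o$. Pointwise convergence makes it a compact metrizable space, on which $\Isom(X)$ acts by
\[(gf)(x)=f(g^{-1}x)-f(g^{-1}o).\]
A probability measure $\mu$ on $\CC$ has an average $f_\mu\in\CC$, given by $f_\mu(x)=\int h(x)\,d\mu(h)$. The following statement contains all the geometry of $X$ that we need.

\begin{theo}\label{geo}
\begin{enumerate}[(i)]
\item There is a non-empty compact $\Isom(X)$-invariant set $\Omega\subset\CC$ such that, for every $\mu\in\Prob(\Omega)$, the set of minimizers of $f_\mu$ is empty or is a flat.
\item The set $\CC_\infty\subset\CC$ of functions without a minimum is Borel, and there is a Borel $\Isom(X)$-equivariant map $\zeta\colon\CC_\infty\to\bo X$.
\end{enumerate}
\end{theo}

Averaging Busemann functions to obtain a flat or a point at infinity is an idea of Burger--Schroeder \cite{BS} and Adams--Ballmann \cite{AB}. The extra convexity of \emph{regular} Busemann functions is exploited in finite dimension by Connell and Farb \cite[Proposition 3.1]{CF}. Our set $\Omega$ is the orbit closure of one such function.

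Part (ii) is essentially known from \cite{CL} and \cite{Duc}. We follow the strategy of Caprace and Lytchak \cite{CL}, who apply an inequality of Jung type to renormalized distance functions. However, a weak inequality at the single scale $1$ is enough, and we obtain it by compactness instead of studying asymptotic cones.

\subsection{Furstenberg Maps}
An isometric action on $X$ is \emph{non-elementary} if it preserves no flat and fixes no point of $\bo X$. A \emph{$G$-boundary} is an amenable $G$-space $B$ such that $B\times B$ is ergodic (see Section \ref{amen}). Here is the theorem we prove.

\begin{theo}[Theorem 1.7 in \cite{Duc}]\label{main}
Suppose that a locally compact second countable group $G$ acts continuously and non-elementarily by isometries on $X_p(\K)$. Then every $G$-boundary $B$ admits a measurable $G$-map $B\to\bo X_p(\K)$.
\end{theo}

Amenability and Theorem \ref{geo} immediately give either this map or an equivariant family of flats. The next result excludes the second possibility.

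\begin{theo}\label{flats}
Let $G$ be a locally compact second countable group acting continuously by isometries on a separable complete CAT(0) space $Y$, and let $B$ be a $G$-space such that $B\times B$ is ergodic. Let $(E_b)_{b\in B}$ be an equivariant family of flats such that $\{(b,y)\mid y\in E_b\}$ is Borel. Then $G$ fixes a point of $\bo Y$ or $b\mapsto E_b$ is essentially constant.
\end{theo}

The proof of Theorem \ref{main} in \cite{Duc} has three stages. First, the asymptotic cones of $X$ are shown to be Euclidean buildings, so that $X$ has finite telescopic dimension. Next comes an Adams--Ballmann theorem for measurable fields of such spaces (compare \cite{AH}), proved by means of minimal subfields and a measurable de Rham decomposition. Finally, families of flats are handled with the spherical building $\bo X$. Bader, Duchesne and L\'ecureux \cite{BDL} later treated all targets of finite telescopic dimension, and Sarti and Savini \cite{SS} treated cocycles. Both papers rely on the second stage, and on the first in order to apply to $X$. They replace the third by an argument that needs a stronger hypothesis on $B$, relative metric ergodicity.

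None of the three stages is used here. Lemma \ref{jung} takes the place of the first, the choice of $\Omega$ that of the second, and Lemma \ref{core} that of the spherical building. These three substitutions are the contribution of this paper. From \cite{Duc} we keep the idea of moving finitely many points into finite dimension, and the plan of comparing two flats $E_b,E_{b'}$ on large balls and at infinity. We do not reprove the other theorems of \cite{Duc}.

\part{Geometry}

\section{Symmetric spaces of infinite dimension}

\subsection{CAT(0) spaces}
The facts in this subsection can be found in \cite[Part II]{BH}. Let $Y$ be a complete CAT(0) space. If $m$ is the midpoint of $[y,z]$, then
\begin{equation}\label{cn}
d(y,z)^2\leq 2d(x,y)^2+2d(x,z)^2-4d(x,m)^2 .
\end{equation}
Let $C\subset Y$ be non-empty, closed and convex. The function $d(\cdot,C)$ is convex, and it is bounded on a ray exactly when the ray ends in $\bo C$. Each $y\in Y$ has a nearest point $x\in C$, its \emph{projection}, and
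\begin{equation}\label{proj}
d(x,z)^2\leq d(y,z)^2-d(y,x)^2\qquad\text{for all }z\in C.
\end{equation}

The cone topology on $Y\cup\bo Y$ is metrizable. Points $x_n\in Y$ converge to $\xi\in\bo Y$ when the unit speed segments from a base point to $x_n$ converge pointwise to the ray towards $\xi$. Measurability of maps into $\bo Y$ refers to this topology.

There is also an $\Isom(Y)$-invariant metric on $\bo Y$, usually not separable:
\[\rho(\xi,\xi')=\lim_{t\to\infty}d(c(t),c'(t))/t ,\]
where $c,c'$ are any unit speed rays ending at $\xi,\xi'$. On the boundary of a flat, it is the Euclidean distance between unit vectors.

\subsection{Reduction to finite dimension}
Let $\mathfrak p$ be the real Hilbert space of operators
\[v=\begin{bmatrix}0&a^*\\ a&0\end{bmatrix},\qquad a\colon\K^p\to\ell^2(\K)\ \text{linear},\]
with scalar product $\langle v,w\rangle=\mathrm{Trace}_\R(vw)$. Write $\exp v=e^v\cdot o\in X$. Let $\mathfrak a\subset\mathfrak p$ be the $p$-dimensional subspace where the matrix of $a$ is real and diagonal, and let $A=\exp\mathfrak a$.

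For $q>p$, the points of $X$ contained in $\K^p\oplus\K^q$ form a classical symmetric space $X_{p,q}$ of non-compact type and rank $p$. Its tangent space $\mathfrak p_q$ at $o$ is a subspace of $\mathfrak p$, and $A$ is a maximal flat in it. The metric of $X$ is invariant under all linear automorphisms of the form, and it induces on each $X_{p,q}$ the symmetric metric defined by $\langle\ ,\ \rangle$. These properties determine it, by the following observation (compare \cite[Proposition 2.6]{Duc}).

\begin{lem}\label{red}
Let $q=(n+1)p$. Any $n$ points of $X$ can be moved into $X_{p,q}$, and any $n$ vectors of $\mathfrak p$ into $\mathfrak p_q$, by a unitary operator of $\ell^2(\K)$ that fixes $A$ pointwise.
\end{lem}

\begin{proof}
We are given $n$ subspaces of dimension at most $p$: the points themselves, or the images of the maps $a$. Their projections to the orthogonal complement of $\K^p$ in $\ell^2(\K)$ span a space of dimension at most $np$. A unitary operator of this complement sends that space into the span of the next $np$ basis vectors.
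\end{proof}

Reading the CAT(0) inequality in some $X_{p,q}$, we see that $X$ is CAT(0). In the same way, $X$ is homogeneous, each non-trivial segment extends to a unique line, and $\exp\colon\mathfrak p\to X$ is a bijection that is bi-Lipschitz on bounded sets, with $d(o,\exp v)=\|v\|$. Hence $X$ is complete and separable.

Fix a unit vector $v_0\in\mathfrak a$ for which the diagonal entries of $a$ are positive and distinct. It is a regular vector of every $X_{p,q}$. Its Busemann function
\[\beta(x)=\lim_{t\to\infty}\big(d(x,\exp tv_0)-t\big)\]
belongs to $\CC$ and is affine on $A$. We use three classical properties of $X_{p,q}$, see \cite[Chapter II.10]{BH} and \cite[Chapters V and VI]{Hel}. By Lemma \ref{red}, the first two hold on all of $\mathfrak p$.
\begin{itemize}
\item[(S1)] One has $d(\exp v,\exp w)\geq\|v-w\|$, and equality implies that $v$ and $w$ commute.
\item[(S2)] Pairwise commuting vectors span a space of dimension at most $p$. A vector that commutes with $v_0$ lies in $\mathfrak a$.
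\item[(S3)] The gradient of $\beta$ at $o$ is $-v_0$. The isometries of $X_{p,q}$ that preserve $\beta$ up to an additive constant act transitively on $X_{p,q}$ (Iwasawa decomposition).
\end{itemize}

\section{Averages of regular Busemann functions}

Let $\Omega$ be the closure in $\CC$ of the orbit $\Isom(X)\cdot\beta$. We first show that each element of $\Omega$ looks like $\beta$ on finite sets. No description of $\Omega$ or of $\Isom(X)$ is needed.

\begin{lem}\label{model}
Let $h\in\Omega$, let $F\subset X$ be finite and let $x\in F$. There is a distance preserving map $j\colon F\to X$ such that $j(x)=o$ and $\beta\circ j=h-h(x)$ on $F$.
\end{lem}

\begin{proof}
Put $q=(\#F+1)p$. If $h=g\beta$, apply first $g^{-1}$. Then apply Lemma \ref{red} to move $g^{-1}F$ into $X_{p,q}$ by an isometry that fixes $A$ pointwise, and hence preserves $\beta$. Finally, use (S3) to bring the image of $x$ to $o$. All the maps $j$ obtained in this way take values in one compact ball of $X_{p,q}$. The general case follows by passing to a limit.
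\end{proof}

\begin{lem}\label{regular}
If $\beta$ is affine on $[o,y]$, then $y\in A$.
\end{lem}

\begin{proof}
Write $y=\exp w$. The hypothesis and (S3) give $\beta(y)=-\langle w,v_0\rangle$. The function
\[\theta(t)=d(y,\exp tv_0)^2-\|w-tv_0\|^2\]
is convex by \eqref{cn} and vanishes at $0$. Moreover $\theta(t)/t\to2\beta(y)+2\langle w,v_0\rangle=0$ as $t\to+\infty$. Hence $\theta(1)\leq0$. By (S1) the vector $w$ commutes with $v_0$, and by (S2) it lies in $\mathfrak a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geo}(i)]
Suppose that the convex set $M$ of minimizers of $f_\mu$ is non-empty. Let $x,y\in M$ have midpoint $m$. The function $h\mapsto h(x)+h(y)-2h(m)$ is continuous and non-negative on $\Omega$, and its integral is zero. So it vanishes at every $h$ in the support of $\mu$. For such an $h$, let $j$ be given by Lemma \ref{model} for any finite set $F$ containing $x,y,m$. Then $j(m)$ is the midpoint of $[o,j(y)]$, so the convex function $\beta$ is affine on this segment. By Lemma \ref{regular}, $j(y)\in A$. We use this in two ways.

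First, let $F$ contain $x$, finitely many other points of $M$, and their midpoints with $x$. We find that every finite subset of $M$ containing $x$ embeds isometrically in $A\simeq\R^p$, with $x$ sent to the origin. By Tychonoff's theorem, $M$ embeds isometrically in $\R^p$.

Second, suppose $x\neq y$. Let $\gamma$ be the line with $\gamma(0)=x$ and $\gamma(1)=y$, let $t\in\R$, and take $F=\{x,y,m,\gamma(t)\}$. Then $j(y)=\exp w$ with $w\in\mathfrak a$, and $j(\gamma(t))=\exp tw$ because segments extend uniquely. Since $\beta$ is affine on $A$,
\[h(\gamma(t))-h(x)=t\,\big(h(y)-h(x)\big).\]
Integrating in $h$ gives $f_\mu(\gamma(t))=f_\mu(x)$. Thus $M$ contains the line through any two of its points, and its image in $\R^p$ is an affine subspace.
\end{proof}

\section{Convex functions without a minimum}

\subsection{A bound on radii}
The following lemma fails for an orthonormal basis of an infinite dimensional Hilbert space. In $X$ it holds because the rank is finite.

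\begin{lem}\label{jung}
There is $\delta>0$ such that any set of diameter at most $\sqrt2$ that lies on a sphere of radius $1$ in $X$ is contained in a closed ball of radius $1-\delta$.
\end{lem}

\begin{proof}
By homogeneity we may assume that the set is $\exp V$, where $V\subset\mathfrak p$ consists of unit vectors. By (S1), all scalar products between elements of $V$ are non-negative.

There is $\eps\in(0,1)$, independent of $V$, such that $V$ does not contain $p+1$ vectors with pairwise scalar products at most $\eps$. Otherwise, Lemma \ref{red} and compactness would give orthonormal vectors $w_0,\dots,w_p$ with $d(\exp w_i,\exp w_j)\leq\sqrt2$. They would commute by (S1), contradicting (S2).

Choose a maximal subset of $V$ with pairwise scalar products at most $\eps$, and let $w$ be its sum. Then $\|w\|\leq p$, and $\langle w,v\rangle\geq\eps$ for all $v\in V$.

The first variation formula and Taylor's formula give a constant $L\geq1$ such that
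\[d(\exp u,\exp v)\leq1-\langle u,v\rangle+L\|u\|^2\qquad\text{whenever }\|v\|=1,\ \|u\|\leq1/2 .\]
Indeed, by Lemma \ref{red} it suffices to consider $u,v\in\mathfrak p_{3p}$, and such pairs form a compact set near which the left side is smooth. Take $u=\eps w/(2Lp^2)$. Then $d(\exp u,\exp v)\leq 1-\eps^2/(4Lp^2)$ for all $v\in V$.
\end{proof}

\subsection{The direction of steepest descent}
Write $|x|=d(o,x)$. For $\phi\in\CC$ put
\[s(\phi)=\limsup_{|x|\to\infty}\frac{-\phi(x)}{|x|}.\]
Call a sequence $(x_n)$ \emph{steep} for $\phi$ if $|x_n|\to\infty$ and $-\phi(x_n)/|x_n|\to s(\phi)$. The next lemma is a version of a well-known argument, see \cite{KM}, \cite[Proposition 2.12]{KL} and \cite[Section 4]{CL}.

\begin{lem}\label{steep}
If $s(\phi)>0$, then all steep sequences for $\phi$ converge to one point of $\bo X$.
\end{lem}

\begin{proof}
Let $s=s(\phi)$ and $0<\eps<s$. Consider two terms $x,y$ of large index in a steep sequence, with $r=|x|\leq|y|$. Let $y'$ be the point of $[o,y]$ with $|y'|=r$, and let $m$ be the midpoint of $[x,y']$. Convexity gives $\phi(m)\leq-(s-\eps)r$. Since $\phi$ is $1$-Lipschitz, $|m|$ is large, and so $\phi(m)\geq-(s+\eps)|m|$. Thus $|m|\geq r(s-\eps)/(s+\eps)$, and \eqref{cn} yields
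\[d(x,y')^2\leq4(r^2-|m|^2)\leq16r^2\eps/s .\]
For $R\leq r$, the points at distance $R$ from $o$ on $[o,x]$ and $[o,y]$ are therefore at most $4R\sqrt{\eps/s}$ apart. By completeness, the sequence converges to a point of $\bo X$. Interlacing two steep sequences shows that they have the same limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geo}(ii)]
Let $f\in\CC$ and put $C_t=\{f\leq t\}$ for $t>\inf f$. All limits in $t$ are taken as $t$ decreases to $\inf f$. Given $y\in X$, let $x_t$ be its projection to $C_t$. By \eqref{proj},
\begin{equation}\label{nested}
d(x_t,x_{t'})^2\leq d(y,x_{t'})^2-d(y,x_t)^2\qquad\text{for }t'<t.
\end{equation}
If the monotone function $d(y,C_t)$ stays bounded, then $x_t$ converges, and its limit minimizes $f$. So $f\in\CC_\infty$ if and only if $d(y,C_t)\to\infty$.

\emph{Construction.} For $f\in\CC_\infty$ define
\[\Phi_f(x,y)=\limsup_t\big(d(x,C_t)-d(y,C_t)\big),\qquad\phi_f=\Phi_f(\cdot,o).\]
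Then $\phi_f\in\CC$, since an upper limit of convex functions is convex, and $\phi_f(x)\leq\Phi_f(x,y)+\phi_f(y)$.

Fix $y\in X$. For $t$ close to $\inf f$, let $y_t$ be the point of $[y,x_t]$ at distance $1$ from $y$. By \eqref{nested}, the comparison angle at $y$ between $x_t$ and $x_{t'}$ is at most $\pi/2$, so $d(y_t,y_{t'})\leq\sqrt2$. Lemma \ref{jung} gives a point $z$ within $1-\delta$ of every $y_t$. Hence $d(z,C_t)\leq d(y,C_t)-\delta$, and we obtain
\[d(z,y)\leq2,\qquad\phi_f(z)\leq\phi_f(y)-\delta .\]
Starting at $o$ and repeating this step, we find points $z_n$ with $|z_n|\leq2n$ and $\phi_f(z_n)\leq-n\delta$. Thus $s(\phi_f)\geq\delta/2$. Let $\zeta(f)$ be the limit of the steep sequences for $\phi_f$.

\emph{Equivariance.} An isometry $g$ sends the sublevel sets of $f$ to those of $gf$, so $\phi_{gf}(gx)=\Phi_f(x,g^{-1}o)$. This differs from $\phi_f(x)$ by at most $|go|$, and $|gx|$ differs from $|x|$ by at most $|go|$. Hence $g$ sends steep sequences for $\phi_f$ to steep sequences for $\phi_{gf}$, and $\zeta(gf)=g\zeta(f)$.

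\emph{Measurability.} Enumerate a countable dense set $Q\subset X$. For $t>\inf f=\inf_Qf$, the set $C_t$ is the closure of $\{f<t\}$, so
\[d(x,C_t)=\inf\{d(x,z)\mid z\in Q,\ f(z)<t\}\]
is Borel in $f$. It is convex in $t$, hence continuous, so rational values of $t$ suffice in the limits above. Therefore the set $\CC_\infty$ and the functions $f\mapsto\phi_f(x)$ and $f\mapsto s(\phi_f)$ are Borel. Let $z_n(f)$ be the first $z\in Q$ with $|z|\geq n$ and $-\phi_f(z)/|z|>s(\phi_f)-1/n$. This is a steep sequence, so $\zeta$ is the pointwise limit of the Borel maps $f\mapsto z_n(f)$.
\end{proof}

\part{Furstenberg Maps}

\section{Amenability and double ergodicity}\label{amen}

Let $G$ be locally compact and second countable. A \emph{$G$-space} is a standard Borel space $B$ with a Borel action of $G$ and a quasi-invariant probability measure. Equivariance and invariance of maps defined on $B$ are required for each $g\in G$ at almost every point. By \cite[Appendix B]{Zim}, the order of these two quantifiers makes no difference.

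We use amenability in the sense of Zimmer only through the following case of its definition \cite[Section 4.3]{Zim}: \emph{if $B$ is amenable and $G$ acts continuously on a non-empty compact metrizable space $\Omega$, there is a Borel equivariant map $B\to\Prob(\Omega)$.}

The notion of $G$-boundary comes from Burger and Mozes \cite{BM}. Ergodicity of $B\times B$ implies that of $B$. It also has the following consequence, whose proof is the usual proof that double ergodicity implies metric ergodicity (see \cite{BF}).

\begin{lem}\label{erg}
Suppose that $B\times B$ is ergodic and that $u\colon B\times B\to[0,\infty)$ is measurable and invariant. If there is a measurable map $\lambda$ from $B$ to a separable metric space such that $u(b,b')\leq d(\lambda(b),\lambda(b'))$, then $u=0$ almost everywhere.
\end{lem}

\begin{proof}
The function $u$ is essentially constant. For each $\eps>0$, some ball of radius $\eps$ has a preimage $P$ of positive measure, and $u\leq2\eps$ on $P\times P$.
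\end{proof}

\section{Equivariant families of flats}

Throughout this section we assume the hypotheses of Theorem \ref{flats}.

We first choose coordinates on the flats, using von Neumann's selection theorem \cite[18.1 and 21.10]{Kec}. It says that if $Z$ is Polish and $R\subset B\times Z$ is Borel, then the projection of $R$ to $B$ is measurable, and $R$ contains the graph of a Borel map defined almost everywhere on this projection. Take for $Z$ the space of isometric embeddings $\iota\colon\R^k\to Y$, viewed as a closed subset of $Y^{\mathbb Q^k}$, and let $R$ be defined by $\iota(\mathbb Q^k)\subset E_b$. We find that $\dim E_b$ is measurable, hence almost everywhere equal to some $k$. After discarding a null set, we also get isometries $\iota_b\colon\R^k\to E_b$ that are Borel in $b$.

\subsection{Intersections at infinity}
In this subsection $\bo Y$ carries the metric $\rho$. The sets $S_b=\bo E_b$ are compact. For a unit vector $w\in\R^k$, let $\eta_b(w)\in S_b$ be the endpoint of $\iota_b(\R_+w)$. For fixed $\xi\in\bo Y$, the definition of $\rho$ shows that $\rho(\xi,\eta_b(w))$ is Borel in $b$. Hence so is $\rho(\xi,S_b)$. The distance to the empty set is $+\infty$.

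\begin{lem}\label{core}
There is a $G$-invariant set $D\subset\bo Y$, possibly empty, such that for almost every $b$ one has $S_b\cap S_{b'}=D$ for almost every $b'$.
\end{lem}

\begin{proof}
Let $T$ be the set of $\xi\in\bo Y$ such that
\[P(\xi,\eps)=\{b\in B\mid\rho(\xi,S_b)<\eps\}\]
has positive measure for every $\eps>0$. It is closed and $G$-invariant.

Fix $b$. Each point of $S_b\setminus T$ is the center of an open ball that misses $S_{b'}$ for almost every $b'$. Countably many of these balls cover $S_b\setminus T$, because this set is separable. So $S_b\cap S_{b'}\subset T$ for almost every $b'$. It remains to prove that the equivariant map $b\mapsto S_b\cap T$ is essentially constant; its value will be $D$.

The space $T$ is separable. Otherwise, for some $\eps>0$, it contains uncountably many points $\xi$ at mutual distances at least $3\eps$. Infinitely many of the corresponding sets $P(\xi,\eps)$ have measure larger than one positive constant, so some $b$ lies in infinitely many of them. Then $S_b$ contains infinitely many points at mutual distances at least $\eps$, which contradicts compactness.

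We may assume $T\neq\emptyset$. The compact subsets of $T$ form a separable space for the Hausdorff distance, with the empty set placed at distance $2$ from the others. Its Borel structure is generated by the functions $K\mapsto\rho(\xi,K)$ for $\xi\in T$. Since $S_b$ is compact and $T$ is closed,
\[\rho(\xi,S_b\cap T)=\sup_{n\geq1}\ \inf_w\big(\rho(\xi,\eta_b(w))+n\,\rho(\eta_b(w),T)\big),\]
where $w$ runs over a countable dense set of unit vectors. As $T$ is separable, this formula shows that $b\mapsto S_b\cap T$ is Borel. By Lemma \ref{erg}, the Hausdorff distance between $S_b\cap T$ and $S_{b'}\cap T$ vanishes almost everywhere.
\end{proof}

\subsection{Two generic flats}
We now compare two flats on large balls, as in \cite[Proposition 10.2]{Duc}, and study the distance to one of them as a convex function on the other, as in \cite[Section 2.2]{BDL}.

\begin{proof}[Proof of Theorem \ref{flats}]
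For $n\geq1$ put
\[u_n(b,b')=\inf_{x\in E_b}\ \sup\{d(y,E_{b'})\mid y\in E_b,\ d(x,y)\leq n\}.\]
This function is invariant, and it is Borel because it can be computed from the points with rational coordinates. It is at most $\sup_{\|w\|\leq n}d(\iota_b(w),\iota_{b'}(w))$. The continuous maps from a compact ball to $Y$ form a separable space for the uniform distance, so $u_n=0$ almost everywhere by Lemma \ref{erg}.

Consider $b,b'$ such that $u_n(b,b')=0$ for all $n$ and $S_b\cap S_{b'}=D$. For almost every $b$, almost every $b'$ qualifies. It suffices to show that $G$ fixes a point of $\bo Y$ or that $E_b=E_{b'}$.

Identify $E_b$ with $\R^k$ and $D$ with a set of unit vectors. The function $\psi=d(\cdot,E_{b'})$ is convex and $1$-Lipschitz on $\R^k$. The vectors $w$ such that $\psi$ is bounded on $\R_+w$ form a closed convex cone $C$, whose set of unit vectors is $D$.

Suppose that $C$ is not a linear subspace, and let $W$ be its span. Then $C$ has non-empty interior in $W$ and lies in a half-space of $W$ bounded by a hyperplane through $0$. So the centroid $c$ of $\{w\in C\mid\|w\|\leq1\}$, for the Lebesgue measure of $W$, is a non-zero vector of $C$. Each $g\in G$ permutes $D$ and preserves $\rho$. This permutation thus preserves scalar products, and extends to an orthogonal transformation of $W$ preserving $C$. Hence $G$ fixes the point $c/\|c\|$ of $D\subset\bo Y$.

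Suppose that $C$ is a linear subspace. On each line with direction in $C$, the convex function $\psi$ is bounded, hence constant. The closed convex set $\{\psi\leq1\}\cap C^\perp$ contains no ray, so it is bounded. Thus $\{\psi\leq1\}$ lies within bounded distance of $C$. But it contains arbitrarily large balls, since every $u_n(b,b')$ vanishes. Hence $C=\R^k$ and $\psi$ is constant. This constant is $u_1(b,b')=0$. So $E_b\subset E_{b'}$, and the two flats are equal because they have the same dimension.
\end{proof}

\section{Furstenberg maps}

\begin{proof}[Proof of Theorem \ref{main}]
The group $G$ acts continuously on the compact metrizable space $\Omega$ of Theorem \ref{geo}, because it acts continuously on $X$ and the elements of $\Omega$ are $1$-Lipschitz. Amenability gives a Borel equivariant map $b\mapsto\mu_b$ from $B$ to $\Prob(\Omega)$. The averages $f_b=f_{\mu_b}$ define a Borel equivariant map $B\to\CC$. By ergodicity, the set of $b$ for which $f_b$ has a minimum is null or conull.

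Suppose that it is conull. By Theorem \ref{geo}(i), the sets $E_b$ of minimizers of $f_b$ form an equivariant family of flats. The condition $x\in E_b$ reads $f_b(x)=\inf f_b$, so it is Borel in $(b,x)$. By Theorem \ref{flats}, $G$ fixes a point of $\bo X$ or preserves a flat. This is impossible for a non-elementary action.

Therefore $f_b\in\CC_\infty$ for almost every $b$, and by Theorem \ref{geo}(ii) the map $b\mapsto\zeta(f_b)$ is a measurable $G$-map $B\to\bo X$.
\end{proof}

\begin{rem}
Theorem \ref{flats} can also be combined with the measurable Adams--Ballmann theorem \cite[Theorem 1.8]{Duc}, which we have not used. For a separable complete CAT(0) space $Y$ of finite telescopic dimension and an amenable ergodic $G$-space $B$, that theorem gives a measurable $G$-map $B\to\bo Y$ or an equivariant family of flats. It follows that, for separable targets, \cite[Theorem 1.1]{BDL} remains true when relative metric ergodicity is weakened to ergodicity of $B\times B$.
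\end{rem}

\end{document}
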